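# Instance-optimal inference for bi-$s^*$-concave distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laha, Miao and Wellner proved an upper bound on the accuracy of confidence statements about $\int\phi\,dF$ when $F$ is bi-$s^*$-concave with $s^*<0$. We determine the optimal length of an honest interval for this functional, for every $F$ in the class and every monotone $\phi$ integrable over the class. The constants are independent of $F$, $\phi$ and $n$. We also construct a confidence band with matching lower bounds. The resulting rates improve the known ones, are sharp including logarithmic factors, and adapt to an unknown $s^*$. Finally, we disprove the conjecture of the same authors on stable laws.

## 1. Previous results

Write $\xi=-s^*>0$ and $b=1+\xi$. Let $\mathcal P_\xi$ be the class of non-degenerate distribution functions (d.f.s) $F$ for which $F^{-\xi}$ and $(1-F)^{-\xi}$ are convex. The classes increase with $\xi$ and are invariant under reflection. By convexity, their members have tails $O(|x|^{-1/\xi})$.

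By [LMW, Theorem 3(i),(iii)], $F\in\mathcal P_\xi$ if and only if $F$ is continuous, has a derivative $f$ on $\{0<F<1\}$, and on that set
$$f/F^{b}\ \text{ is nonincreasing},\qquad f/(1-F)^{b}\ \text{ is nondecreasing}.\tag{1}$$
Then $f$ is positive and continuous there.

We observe an i.i.d. sample of size $n$ from $F$, with empirical d.f. $F_n$. A band or interval is *honest* if its coverage is at least $1-\alpha$ for every $F\in\mathcal P_\xi$. Put $\theta(G)=\int\phi\,dG$, and for a given band let
$$\Delta_n=\sup\{|\theta(G)-\theta(F)|:\ G\text{ is a d.f. in the band}\}.$$

Dümbgen, Kolesnyk and Wilke [DKW] introduced shape-refined bands for $s^*=0$. For $s^*<0$, the best result I know is [LMW, Theorem 9]. It states that if $|\phi'(x)|=O(|x|^{k-1})$ and $k\xi<1$, then
$$\Delta_n=O_p\Big(n^{-\frac12\min\{1,\ (1-k\xi)/(1-\gamma)\}}\Big).\tag{2}$$
Here $\gamma<1/2$ depends on the initial band, and the band of Dümbgen and Wellner [DW] allows every $\gamma\in(0,1/2)$. No lower bound accompanies (2). The case of unknown $s^*$ is left open in [LMW].

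Without some restriction, useful honest intervals for a mean do not exist [BS]. For classes defined by truncated moments, [HMN] find minimax lengths and show that adaptation to the class is impossible.

## 2. New results

### The procedures

For $n\ge2$, $u\in[0,1]$ and $p\in[1/n,1]$, define
$$u_*=\max\{\min(u,1-u),1/n\},\qquad \Lambda(p)=1+\log\big(1+\min\{\log_2(np),\log_2(1/p)\}\big),$$
$$e(u)=\sqrt{u_*\Lambda(u_*)/n}.$$
The factor $\Lambda$ is bounded both at the centre and at the extreme order statistics.

Let $\kappa$ be the $(1-\alpha)$-quantile of the distribution-free statistic $T_n=\sup_x|F_n-F|/e(F_n)$. **The band** $(L,U)$ consists of the pointwise infimum and supremum of
$$\mathcal C_n=\{G\in\mathcal P_\xi:\ |G-F_n|\le\kappa\, e(F_n)\text{ on }\mathbb R\}.$$
If $\mathcal C_n$ is empty, set $L=1$ and $U=0$. This is the refinement of [DKW, LMW], applied to a different initial band.

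Call $\phi$ *admissible* if it is left-continuous, has locally bounded variation, and $\nu=|d\phi|$ satisfies $\int(1+|x|)^{-1/\xi}d\nu<\infty$. Fubini's theorem gives
$$\theta(G)-\theta(F)=\int(F-G)\,d\phi\tag{3}$$
whenever both d.f.s have tails $O(|x|^{-1/\xi})$.

Using the band of level $1-\alpha/2$, put
$$R=\inf_A\Big\{\Big(\frac1n\iint_{A^2}U(x\wedge y)\big(1-L(x\vee y)\big)\,d\nu\,d\nu\Big)^{1/2}+2\int_{A^c}\min(U,1-L)\,d\nu\Big\},$$
where $A$ ranges over compact intervals. **The interval** is $\hat I=[\theta(F_n)\pm2R/\alpha]$.

### The benchmarks

Let $Q=F^{-1}$ and $q=Q'$. Set
$$x_-=Q(1/n),\quad x_+=Q(1-1/n),\quad a_-=q(1/n)/n,\quad a_+=q(1-1/n)/n,$$
and $M=[x_-,x_+]$. Define
$$w_n(x)=\begin{cases}\sqrt{\min\{F(x),1-F(x)\}/n},&x\in M,\\ n^{-1}\big(1+(x_--x)/a_-\big)^{-1/\xi},&x<x_-,\\ n^{-1}\big(1+(x-x_+)/a_+\big)^{-1/\xi},&x>x_+.\end{cases}$$
For a bounded Borel set $A$, let
$$\sigma(A)^2=\iint_{A^2}F(x\wedge y)\big(1-F(x\vee y)\big)\,d\nu\,d\nu .$$
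This is the variance of $\int_A1\{X\le x\}\,d\nu(x)$ when $X\sim F$. Finally, put
$$\rho_n=\frac{\sigma(M)}{\sqrt n}+\int_{M^c}w_n\,d\nu .$$
For continuous monotone $\phi$, $\sigma(M)$ is the standard deviation of $\phi(X)$ after $X$ is clipped to $M$.

In Theorems 1 and 2, fix $\alpha,\varepsilon\in(0,1)$. The positive constants $c,C,n_0$ depend only on $(\xi,\alpha,\varepsilon)$. The statements hold for **every** $F\in\mathcal P_\xi$ and $n\ge n_0$. Honesty holds for all $n\ge2$.

**Theorem 1 (optimal intervals).** Let $\phi$ be admissible.

(a) $\hat I$ is honest, and $P_F(|\hat I|\le C\rho_n)\ge1-\varepsilon$.

(b) If $\phi$ is monotone, there is $G\in\mathcal P_\xi$ with
$$\mathrm{TV}(F^{\otimes n},G^{\otimes n})\le\varepsilon,\qquad|\theta(G)-\theta(F)|\ge c\rho_n .$$
Hence every honest interval has length at least $c\rho_n$ with $P_F$-probability at least $1-2\alpha-\varepsilon$.

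**Theorem 2 (optimal bands).**

(a) $(L,U)$ is honest. With $P_F$-probability at least $1-\varepsilon$, every $G$ in the band satisfies
$$|G-F|\le C\sqrt{\Lambda(F_*)}\,w_n\quad\text{on }\mathbb R .$$

(b) At each $x$, every honest band has width at least $cw_n(x)$ with $P_F$-probability at least $1-2\alpha-\varepsilon$.

(c) Let $\mathcal J$ be a set of $N$ positive integers $j$ with $2^{-j}\ge N/n$, and let $A_j=\{2^{-j-1}<F\le2^{-j}\}$. For every honest band, the following has $P_F$-probability at least $1-\alpha-4N^{-1/12}$. The band contains a d.f. $G\le F$ such that
$$F-G\ge c\sqrt{F\log N/n}$$
on at least half of the cells $A_j$, $j\in\mathcal J$.

Part (c) shows that the factor $\sqrt\Lambda$ is necessary. Indeed, if $d=\min(j,\log_2n-j)$ is large, then $\Lambda\asymp\log N$ on the $N=\lceil d/2\rceil$ consecutive cells ending at $A_j$.

**Corollary 3 (sharp rates).** Let $F\in\mathcal P_\xi$ have tails $O(|x|^{-1/\tau})$, where $0<\tau\le\xi$. (One may always take $\tau=\xi$.) Let $\phi$ be locally absolutely continuous with $|\phi'(x)|\le(1+|x|)^{k-1}$, where $0<k<1/\xi$. Then $\Delta_n$ and $|\hat I|$ are $O_p$ of the following rates.

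| | $k\tau<1/2$ | $k\tau=1/2$ | $k\tau>1/2$ |
|---|---|---|---|
| band | $n^{-1/2}$ | $n^{-1/2}\log n\sqrt{\log\log n}$ | $n^{-(1-k\tau)}$ |
| interval | $n^{-1/2}$ | $n^{-1/2}\sqrt{\log n}$ | $n^{-(1-k\tau)}$ |

Suppose also that one tail of $F$ is of exact order $|x|^{-1/\tau}$ and that $\phi'(x)=(1+|x|)^{k-1}$. Then a constant multiple of each entry is a lower bound for every honest band or interval, respectively, with $P_F$-probability at least $1-2\alpha-\varepsilon$ for large $n$.

For $k\xi<1/2$, the upper bound already follows from (2). For every $k\xi\ge1/2$ it is strictly better than (2). If $\tau=\xi$, it removes the arbitrarily small loss in the exponent. If $\tau<\xi$ and $k\xi>1/2$, it gains a power of $n$. For example, for the mean of a $t_3$ law analysed with $s^*=-0.9$, (2) gives a rate slower than $n^{-0.1}$, while we obtain $n^{-1/2}$.

**Corollary 4 (unknown $s^*$).** Let $\phi(x)=\operatorname{sign}(x)|x|^k$ with $k\ge1$.

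(a) If $\xi<1/k$, then $\rho_n\asymp\sigma(M)/\sqrt n$, uniformly over $F\in\mathcal P_\xi$ and $n\ge4$. Consequently, for any $\xi'\in(0,\xi]$ and at every $F\in\mathcal P_{\xi'}$, the interval $\hat I$ built with $\xi$ has the optimal order of length even among intervals honest only on $\mathcal P_{\xi'}$.

(b) If $\xi\ge1/k$, every honest band contains a member of $\mathcal P_\xi$ with infinite $k$-th absolute moment, with $P_F$-probability at least $1-\alpha-\varepsilon$.

So some prior bound $\xi<1/k$ is needed, and given such a bound, not knowing $s^*$ costs only a constant factor. I do not optimize constants or prove lower bounds over the classes with $s^*\ge0$.

**Sources of ideas.** Scale-dependent calibration follows [DS, DW], and reserving part of the level for the extremes goes back to [MS]. Extrapolation by convexity is from [DKW, LMW]. Benchmarking at each individual distribution follows [CLX]. The lower bounds use the two-point and mixture methods of Le Cam and Ingster. The main new tool is Lemma 7, which gives perturbations that preserve both constraints in (1) at every $F$, even where the constraints are active.

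## 3. Upper bounds

In terms of $q$, condition (1) reads
$$(u/v)^b\le q(v)/q(u)\le\big((1-u)/(1-v)\big)^b,\qquad 0<u\le v<1.\tag{4}$$

**Lemma 5.** We have $e(u)\le2u_*$. If $|u-v|\le Ke(u)$, then $e(u)\asymp e(v)$, with constants depending only on $K$.

*Proof.* Put $r=nu_*\ge1$. Then $e(u)/u_*\le\sqrt{(1+\log_2r)/r}$, which is at most $2$ and tends to $0$ as $r\to\infty$.

Since $|u_*-v_*|\le Ke(u)$, we get $v_*\le(1+2K)u_*$. If $r$ exceeds some $r_0(K)$, then $v_*\ge u_*/2$. Otherwise $u_*\le r_0/n\le r_0v_*$. Thus $u_*\asymp v_*$. Finally, $\Lambda\ge1$ and $\Lambda$ is 1-Lipschitz in $\log_2p$, so $\Lambda(u_*)\asymp\Lambda(v_*)$. ∎

**Lemma 6.** The family $(T_n)_{n\ge2}$ is tight.

*Proof.* Let $H_n$ be the uniform empirical d.f. and let $t\ge2$. Fix $p=2^j/n\le1$ with $j\ge0$ an integer. Put $y=t\Lambda(p)$ and $Z=nH_n(p)$.

Apply Bernstein's inequality to $Z$, and the Dvoretzky–Kiefer–Wolfowitz–Massart inequality [M] conditionally on $Z$. Outside an event of probability $4e^{-y}$,
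$$|Z-np|\le\sqrt{2npy}+y,\qquad\sup_{u\le p}|nH_n(u)-Zu/p|\le\sqrt{Zy/2}.$$
Since $\Lambda(p)\le1+j\le np$, these bounds give $Z\le\frac52tnp$ and
$$\sup_{u\le p}|H_n(u)-u|\le4t\sqrt{p\Lambda(p)/n}.$$
The exceptional probabilities sum over $j$ to at most $8e^{-t}\sum_{d\ge0}(1+d)^{-2}\le16e^{-t}$.

For $u\le1/2$, take the smallest such $p\ge u_*$. Then $p\le2u_*$ and $\Lambda(p)\le2\Lambda(u_*)$. Treating $u>1/2$ by reflection, we obtain
$$P\Big(\sup_u|H_n(u)-u|/e(u)>8t\Big)\le32e^{-t}.$$
Lemma 5 lets us replace $e(u)$ by $e(H_n(u))$. ∎

**Proof of Theorem 2(a).** Honesty holds because $P_F(F\in\mathcal C_n)\ge1-\alpha$. By Lemmas 5 and 6 there is $K=K(\alpha,\varepsilon)$ such that, with probability at least $1-\varepsilon$,
$$|G-F|\le Ke(F)\quad\text{for all }G\in\mathcal C_n\cup\{F\}.\tag{5}$$
Work on this event. On $M$, (5) is the required bound. Since $e(u)\le 2u_*$, it also gives
$$U\le CF,\qquad1-L\le C(1-F)\quad\text{on }M.\tag{6}$$

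Choose $r>1$ with $r-K\sqrt{r(1+\log_2r)}\ge2(1+K)$. Let $n\ge2r$ and $z=Q(r/n)$. By (4), $z-x_-\le2^bra_-$. Every $G$ in (5) satisfies
$$G(x_-)\le(1+K)/n,\qquad G(z)\ge2(1+K)/n.$$
For $x<x_-$ with $G(x)>0$, convexity of $G^{-\xi}$ therefore gives
$$G(x)^{-\xi}\ge G(x_-)^{-\xi}\Big(1+(1-2^{-\xi})\frac{x_--x}{z-x_-}\Big).$$
Hence $G(x)\le Cw_n(x)$. Together with the reflected argument, this shows
$$\max(U,F)\le Cw_n\ \text{ on }(-\infty,x_-),\qquad\max(1-L,1-F)\le Cw_n\ \text{ on }(x_+,\infty).\tag{7}$$
This proves the bound outside $M$. ∎

**Proof of Theorem 1(a).** The covariance kernel $F(x\wedge y)(1-F(x\vee y))$ is nonnegative, and $E|F_n-F|\le2\min(F,1-F)$ pointwise. So (3) gives, for every compact interval $A$,
$$E_F|\theta(F_n)-\theta(F)|\le\frac{\sigma(A)}{\sqrt n}+2\int_{A^c}\min(F,1-F)\,d\nu .$$
Thus $R\ge E_F|\theta(F_n)-\theta(F)|$ whenever $L\le F\le U$. That event has probability at least $1-\alpha/2$, and Markov's inequality then gives honesty. Taking $A=M$ and using (6) and (7) gives $R\le C\rho_n$ with probability at least $1-\varepsilon$. ∎

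## 4. Perturbations that preserve the class

For $0<p\le1/2$, let $\omega_p$ be the probability density on $(0,p]$ proportional to $u^{\xi-1}$ if $\xi\le1$, and to $(1-u)^{\xi-1}$ if $\xi>1$. Extend it by zero to $(0,1)$. In both cases
$$u^{1-\xi}\omega_p(u)\ \text{ and }\ (1-u)^{1-\xi}\omega_p(u)\ \text{ are nonincreasing on }(0,1).\tag{8}$$
Define
$$D_p(u)=\int_0^1\big(\min(u,y)-uy\big)\,\omega_p(y)\,dy\ \ge0.$$

**Lemma 7.** There is $c_0=c_0(\xi)\in(0,1)$ such that
$$D_p(u)\ge c_0\min(u,p)\ \ (u\le\tfrac12),\qquad|D_p'|\le1,\qquad\int_0^1|D_p'D_r'|\le2\min(p,r).\tag{9}$$
Let $\pi$ be a measure on $(0,1/2]$ of mass at most $1/2$, and put $\psi(u)=u-\int D_p(u)\,d\pi(p)$. Then $1/2\le\psi'\le3/2$, and
$$F_\pi:=\psi\circ F\in\mathcal P_\xi\quad\text{for every }F\in\mathcal P_\xi .$$

*Proof.* For $u\le1/2$ and $y\le p$, we have $\min(u,y)-uy\ge y\min(u,p)/(2p)$. The mean of $\omega_p$ is at least $p\min\{\xi/b,2^{-\xi}\}$. This gives the first bound in (9).

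Next, $D_p'(u)=\int(1\{u<y\}-y)\,\omega_p(y)\,dy$. Hence $|D_p'|\le1$ and $\int|D_p'|\le2p$. This gives the rest of (9) and the bounds on $\psi'$.

The function $\psi$ is convex and fixes $0$ and $1$. Its derivative is absolutely continuous, and $\psi''=\omega:=\int\omega_p\,d\pi(p)$ also satisfies (8). Therefore
$$u\psi'-\psi=\int_0^uy\,\omega(y)\,dy\ge\frac{u^2\omega(u)}b,$$
$$0\le1-\psi-(1-u)\psi'=\int_u^1(1-y)\,\omega(y)\,dy\le\frac{(1-u)^2\omega(u)}b .$$
Put $V_1=\psi'\cdot(u/\psi)^b$ and $V_2=\psi'\cdot\big((1-u)/(1-\psi)\big)^b$. Both are locally absolutely continuous on $(0,1)$, and almost everywhere
$$(\log V_1)'=\frac\omega{\psi'}-b\,\frac{u\psi'-\psi}{u\psi}\le\omega\Big(\frac1{\psi'}-\frac u\psi\Big)\le0,$$
$$(\log V_2)'=\frac\omega{\psi'}-b\,\frac{1-\psi-(1-u)\psi'}{(1-u)(1-\psi)}\ge\omega\Big(\frac1{\psi'}-\frac{1-u}{1-\psi}\Big)\ge0 .$$
Since
$$\frac{F_\pi'}{F_\pi^b}=\frac f{F^b}\,V_1(F),\qquad\frac{F_\pi'}{(1-F_\pi)^b}=\frac f{(1-F)^b}\,V_2(F),$$
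the d.f. $F_\pi$ satisfies (1). ∎

The likelihood ratio of $F_\pi$ to $F$ is $\psi'(F)$. So (9) gives $\chi^2(F_\pi\|F)\le2\iint\min(p,r)\,d\pi\,d\pi$, whatever $F$ is. The quantity $1+\chi^2$ is multiplicative over products, $\mathrm{TV}\le\frac12\sqrt{\chi^2}$, and $e^{\varepsilon^2/2}-1\le\varepsilon^2$. Hence
$$\iint\min(p,r)\,d\pi\,d\pi\le\frac{\varepsilon^2}{4n}\quad\Longrightarrow\quad\mathrm{TV}(F^{\otimes n},F_\pi^{\otimes n})\le\varepsilon.\tag{10}$$

## 5. Lower bounds

**Proof of Theorem 1(b).** We may assume $\phi$ is nondecreasing. Let $M_-=M\cap\{F\le1/2\}$. By Minkowski's inequality, $\sigma(M)\le\sigma(M_-)+\sigma(M\setminus M_-)$. So $\rho_n$ is at most the sum of two variance terms and two tail terms. By reflection, it suffices to find an alternative for each of the two left-hand terms.

*The variance term.* Let $\mu$ be the image of $\nu|_{M_-}$ under $F$, and put
$$S^2=\iint\min(p,r)\,d\mu\,d\mu\ \ge\sigma(M_-)^2.$$
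We may assume $S>0$. Since $\mu$ is carried by $[1/n,1/2]$, its mass is at most $\sqrt nS$. Thus $\pi=\varepsilon\mu/(2\sqrt nS)$ has mass at most $1/2$ and satisfies the hypothesis of (10). By (3) and (9),
$$\theta(F_\pi)-\theta(F)=\iint D_p(u)\,d\pi(p)\,d\mu(u)\ge\frac{c_0\varepsilon S}{2\sqrt n}.$$

*The tail term.* Let $G_1=F_\pi$, where $\pi$ has mass $\varepsilon/2$ at $1/n$. Then (10) applies, $G_1\le F$ everywhere, and $F-G_1\ge\frac12c_0\varepsilon F$ on $(-\infty,x_-]$.

Put $t=\varepsilon/n$ and $y=Q(t)$. Let $G_2=F$ on $[y,\infty)$, and
$$G_2(x)=t\Big(1+\frac{\xi(y-x)}{t\,q(t)}\Big)^{-1/\xi},\qquad x<y.\tag{11}$$
On $(-\infty,y]$, the function $G_2^{-\xi}$ is the tangent to $F^{-\xi}$ at $y$. So $G_2\ge F$, and $G_2$ is differentiable at $y$. On this half-line $G_2'/G_2^b$ is constant and $G_2'/(1-G_2)^b$ is increasing. Hence $G_2\in\mathcal P_\xi$ by (1). Also $\mathrm{TV}(F^{\otimes n},G_2^{\otimes n})\le nt=\varepsilon$.

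By (4), $tq(t)\ge2^{-b}\varepsilon a_-$. Since $G_2\ge t$ on $[y,x_-]$, it follows that $G_2\ge cw_n$ on $(-\infty,x_-)$. On that half-line,
$$G_2-G_1\ge(G_2-F)+\tfrac12c_0\varepsilon F\ge\tfrac12c_0\varepsilon G_2\ge c'w_n .$$
As $G_2\ge G_1$ everywhere, $\theta(G_1)-\theta(G_2)\ge c'\int_{x<x_-}w_n\,d\nu$. One of $\theta(G_1),\theta(G_2)$ differs from $\theta(F)$ by at least half this amount.

Finally, for the chosen alternative $G$, an honest interval contains both $\theta(F)$ and $\theta(G)$ with $P_F$-probability at least $1-2\alpha-\varepsilon$. ∎

**Proof of Theorem 2(b).** Apply Theorem 1(b) to $\phi=1_{(x,\infty)}$, for which $\rho_n\ge w_n(x)/\sqrt2$. ∎

**Proof of Theorem 2(c).** Put
$$m=\lfloor N^{1/3}\rfloor,\qquad p_j=2^{-j},\qquad\delta_j=\sqrt{\frac{\log N}{24np_j}},\qquad h_j=-\delta_jD_{p_j}'.$$
For a sequence $s=(j_1,\dots,j_i)$ in $\mathcal J$ with $i\le m+1$, let $\pi_s$ be the sum of the point masses $\delta_{j_l}$ at $p_{j_l}$. Its mass is at most $2N^{1/3}\sqrt{\log N/(24N)}\le1/2$. So $G_s=F_{\pi_s}$ belongs to $\mathcal P_\xi$, and the corresponding $\psi_s'=1+\sum_lh_{j_l}$ is at least $1/2$.

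Write $P_s=G_s^{\otimes n}$, and write $sj$ for $s$ with $j$ appended. For $s$ of length at most $m$, (9) and $\int h_j=0$ give
$$\int\frac{dP_{sj}}{dP_s}\frac{dP_{sl}}{dP_s}\,dP_s=\Big(1+\int_0^1\frac{h_jh_l}{\psi_s'}\Big)^n\le\exp\Big(\frac{\log N}6\,2^{-|j-l|/2}\Big)\le1+2^{-|j-l|/2}N^{1/6}.\tag{12}$$
The last step uses convexity of the exponential. In the same way,
$$\int\Big(\frac{dP_s}{dP_{sj}}\Big)^2dP_{sj}=\Big(1+\int_0^1\frac{h_j^2}{\psi_{sj}'}\Big)^n\le N^{1/6}.\tag{13}$$

Let $\mathbf P_i$ be the following joint law. The indices $J_1,\dots,J_{m+1}$ are independent and uniform on $\mathcal J$. Given them, the sample has law $P_{(J_1,\dots,J_i)}$.

Since $\sum_{d\in\mathbb Z}2^{-|d|/2}<6$, (12) gives $\chi^2(N^{-1}\sum_jP_{sj}\,\|\,P_s)\le6N^{-5/6}$. So the laws of the sample under $\mathbf P_i$ and $\mathbf P_{i+1}$ are within $2N^{-5/12}$ in total variation. Summing over $i<m$,
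$$\mathrm{TV}\big(\text{law of the sample under }\mathbf P_m,\ F^{\otimes n}\big)\le2N^{-1/12}.\tag{14}$$

Let $W$ be the set of indices occurring in some $s\in\mathcal J^m$ for which $G_s$ lies in the band. It is determined by the band. Honesty gives
$$\mathbf P_m(J_1,\dots,J_m\in W)\ge1-\alpha .$$

Consider the event $\mathcal E=\{J_1,\dots,J_m\in W,\ J_{m+1}\notin W\}$. Under $\mathbf P_{m+1}$, the $m+1$ events "$J_l\notin W$ exactly for $l=i$" are disjoint and equally likely. Thus $\mathbf P_{m+1}(\mathcal E)\le1/(m+1)\le N^{-1/3}$. By (13) and the Cauchy–Schwarz inequality,
$$\mathbf P_m(\mathcal E)\le(N^{1/6}N^{-1/3})^{1/2}=N^{-1/12}.$$
Under $\mathbf P_m$, the index $J_{m+1}$ is independent of everything else. Therefore
$$\mathbf P_m(J_1,\dots,J_m\in W,\ |W|<N/2)\le2\,\mathbf P_m(\mathcal E)\le2N^{-1/12}.$$
Combining this with honesty and (14) gives $P_F(|W|\ge N/2)\ge1-\alpha-4N^{-1/12}$.

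On the event $|W|\ge N/2$, let $G$ be the pointwise minimum of those $G_s$, $s\in\mathcal J^m$, that lie in the band. Then $G$ is a d.f. in the band and $G\le F$. For $j\in W$, (9) gives
$$F-G\ge c_0\delta_jF\ge c_0\sqrt{F\log N/(48n)}\quad\text{on }A_j.\qquad∎$$

## 6. Proofs of the corollaries

**Proof of Corollary 3.** Constants may now depend on $F$, $k$ and $\tau$. Put $\eta=k\tau$ and $\ell=\lfloor\log_2n\rfloor$.

*Upper bounds.* The tail assumption gives $|Q(u)|\le C\min(u,1-u)^{-\tau}$. By (4),
$$Q(2/n)-Q(1/n)\ge2^{-b}a_-,\tag{15}$$
and similarly on the right. Hence $|x_\pm|$ and $a_\pm$ are $O(n^\tau)$, and
$$w_n(x)\le Cn^{-1}\min\{1,(n^\tau/|x|)^{1/\xi}\}\quad\text{on }M^c.$$
Since $0<k<1/\xi$, this yields $\int_{M^c}w_n\,d\nu\le Cn^{\eta-1}$.

The sets $\{2^{-j-1}<\min(F,1-F)\le2^{-j}\}$, $1\le j\le\ell$, cover $M$ and have $\nu$-measure at most $C2^{j\eta}$. By Theorem 2(a) and (3), with probability at least $1-\varepsilon$,
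$$\Delta_n\le Cn^{\eta-1}+\frac C{\sqrt n}\sum_{j=1}^\ell2^{j(\eta-1/2)}\sqrt{\log\big(2+\min(j,\ell-j)\big)} .$$
This gives the first row. The second row follows from Theorem 1(a) and
$$\sigma(M)^2\le C\sum_{1\le i\le j\le\ell}2^{-j}2^{(i+j)\eta}\le C\sum_{j=1}^\ell2^{j(2\eta-1)}.$$

*Lower bounds.* By reflection, assume the left tail has exact order $|x|^{-1/\tau}$. Then $-Q(u)\asymp u^{-\tau}$ as $u\to0$. For a large fixed $r$, it follows that $Q(ru)-Q(u)\asymp u^{-\tau}$, and then (4) gives $uq(u)\asymp u^{-\tau}$. So $\nu(A_j)\asymp2^{j\eta}$, and
$$\sigma(M)^2\ge\sum_{j=1}^{\ell-1}2^{-j-2}\nu(A_j)^2\ge c\sum_{j=1}^{\ell-1}2^{j(2\eta-1)}.$$
Theorem 1(b) now gives the second row. It also gives the first row when $\eta\ne1/2$, because its alternative $G$ lies in any honest band with $P_F$-probability at least $1-\alpha-\varepsilon$.

For $\eta=1/2$, apply Theorem 2(c) with $\mathcal J=\{1,\dots,N\}$ and $N=\lfloor\ell/2\rfloor$. At least $N/2$ cells each contribute at least $c\sqrt{\log N/n}$ to $\int(F-G)\,d\phi$, and the integrand is nonnegative elsewhere. Hence $\Delta_n\ge cn^{-1/2}\log n\sqrt{\log\log n}$. ∎

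**Proof of Corollary 4.** (a) By (15), the interval $A=[x_-,x_-+2^{-b}a_-]$ lies in $M\cap\{F\le1/2\}$. So $\sigma(M)\ge\nu(A)/\sqrt{2n}$. On at least a quarter of $A$ we have $|x|\ge c(|x_-|+a_-)$, and therefore $\nu(A)\ge ca_-(|x_-|+a_-)^{k-1}$. Consequently
$$\int_{x<x_-}w_n\,d\nu\le\frac{ka_-(|x_-|+a_-)^{k-1}}n\int_0^\infty(1+z)^{k-1-1/\xi}\,dz\le\frac{C\nu(A)}n\le\frac{C\sigma(M)}{\sqrt n},$$
with constants depending only on $\xi$ and $k$. The right tail is symmetric.

The quantity $\sigma(M)/\sqrt n$ does not involve $\xi$. The last claim thus follows from Theorem 1(a) for $\xi$ and Theorem 1(b) for $\xi'$.

(b) The d.f. $G_2$ in (11) has infinite $k$-th absolute moment. It lies in any honest band with $P_F$-probability at least $1-\alpha-\varepsilon$. ∎

## 7. The conjecture on stable laws

Section 5 of [LMW] conjectures that stable densities of index $\beta\in(0,2)$ are $s$-concave with $s=-1/(1+\beta)$. By [LMW, Proposition 1], this would put their d.f.s in $\mathcal P_{1/\beta}$.

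**Proposition 8.** For $\beta\in(0,2)\setminus\{1\}$, the symmetric $\beta$-stable d.f. is not in $\mathcal P_{1/\beta}$. Hence the conjecture is false.

*Proof.* Normalize the characteristic function to $e^{-|t|^\beta}$. The classical tail expansion [Z, §§2.4–2.5] is
$$1-F(x)=c_1x^{-\beta}-c_2x^{-2\beta}+O(x^{-3\beta}),\qquad c_1=\frac{\Gamma(\beta)\sin(\pi\beta/2)}\pi,\quad c_2=\frac{\Gamma(2\beta)\sin(\pi\beta)}{2\pi}.$$
So $H=(1-F)^{-1/\beta}$ satisfies
$$H(x)=c_1^{-1/\beta}\Big(x+\frac{c_2}{\beta c_1}x^{1-\beta}+O(x^{1-2\beta})\Big).$$
We have $c_2>0$ for $\beta<1$ and $c_2<0$ for $\beta>1$. In both cases $c_2x^{1-\beta}$ is strictly concave. Hence, for some $c>0$,
$$H(x)-2H(2x)+H(3x)=-(c+o(1))\,x^{1-\beta}\quad\text{as }x\to\infty,$$
and $H$ is not convex. ∎

The second term of this expansion is used in a similar way, for Ehrhard-type inequalities, in [BMZ].
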